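\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ze}{\zeta}
\newcommand{\vphi}{\varphi}
\newcommand{\mf}{\mathfrak}
\newcommand{\ol}{\overline}
\newcommand{\wh}{\widehat}
\newcommand{\DD}{\mathscr{D}}
\newcommand{\abs}[1]{\lvert #1\rvert}

\title{Formal duality in cyclic groups with any number of prime factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cohn, Kumar, Reiher and Sch\"urmann conjectured that $\ZZ_N$ contains a primitive formally dual pair only when $N=1$ or $N=4$. Malikiosis proved that for any two primes there are at most finitely many exceptions $N$ composed of these primes. We prove this for every finite set of primes, with an explicit bound, and more generally for Abelian groups with a cyclic subgroup of bounded index. We also show that there are no exceptions at all for almost every set of three primes, or when some odd prime divisor of $N$ is self-conjugate modulo $N$. The main step is to divide a suitably chosen character sum by a large rational integer, and to apply to the quotient a version of the field descent bound that requires only a divisor of its squared modulus to be known.
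\end{abstract}

\maketitle

\section{Introduction}

Formal duality was discovered in a numerical search for configurations of minimal energy. Cohn, Kumar and Sch\"urmann \cite{CKS} studied periodic systems of particles with a Gaussian pair potential, and observed that the best configurations they found at reciprocal densities behave like dual lattices, even when they are not lattices. For a union $\Lambda=\bigcup_{j=1}^n(x_j+L)$ of $n$ distinct translates of a lattice $L\subseteq\RR^d$, let $\rho(\Lambda)$ be its density and put
\[\Sigma_f(\Lambda)=\frac1n\sum_{i,j=1}^n\sum_{v\in L}f(v+x_i-x_j).\]
Two such sets $\Lambda$, $\Gamma$ are \emph{formally dual} if $\Sigma_f(\Lambda)=\rho(\Lambda)\Sigma_{\hat f}(\Gamma)$ for all Schwartz functions $f$. For dual lattices this is Poisson summation.

Cohn, Kumar, Reiher and Sch\"urmann \cite{CKRS} reduced the classification of these pairs to that of \emph{primitive formally dual pairs} in finite Abelian groups (Definition \ref{dualdef} below). Configurations on the line correspond to cyclic groups. Here two examples are known: $\{0\}\subseteq\ZZ_1$, which gives the lattice $\ZZ$, and $\{0,1\}\subseteq\ZZ_4$, which gives the TITO configuration $2\ZZ+\{0,\frac12\}$.

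\begin{conj}[\cite{CKRS}]\label{mainconj}
If $\ZZ_N$ has a primitive formally dual pair, then $N=1$ or $N=4$.
\end{conj}

Sch\"uler \cite{Schueler} and Xia \cite{Xia} settled the case of prime powers, and square-free orders are also treated in \cite{Xia}. Malikiosis \cite[Theorem 7.3]{Mal} proved that for two fixed primes $p$, $q$, the conjecture has at most finitely many exceptions of the form $p^mq^n$. He excluded several families of such orders completely, as well as all $N$ having a prime divisor $p$ that is self-conjugate modulo $N$ and satisfies $p^2\nmid N$ \cite[Theorem 8.3]{Mal}. Li, Pott and Sch\"uler \cite{LPS} studied general Abelian groups and found further nonexistence criteria.

The finiteness theorem of \cite{Mal} depends on the fact that, when $N$ has two prime factors, a subset of $\ZZ_N$ lying in no coset of a proper subgroup has two elements whose difference generates $\ZZ_N$. This is false for three primes, and in \cite[Section 8]{Mal} its failure is identified as the main obstacle to going further. To our knowledge, the finiteness statement has remained open for three or more primes.

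We prove it for any number of primes. To a set $P$ of $k\geq2$ primes we attach an explicit integer $F=F(P)$ (Definition \ref{Fdef}), and we put $B=F^2/\vphi(F)$. For most $P$, the integer $F$ is just the product of the primes in $P$. Our results are the following.
\begin{enumerate}
\item If all prime factors of $N$ lie in $P$ and $\ZZ_N$ has a primitive formally dual pair, then
\[N\leq B^k.\]
Thus Conjecture \ref{mainconj} has at most finitely many exceptions composed of any given finite set of primes. More generally, an Abelian group $G$ of order composed of primes in $P$ that has such a pair satisfies $\abs{G}\leq(h^2B)^k$, where $h=\abs{G}/\exp G$ (Theorem \ref{main}).
\item If $P=\{p,q,r\}$ with $5\leq p<q<r$ and $F=pqr$, then the conjecture holds for $N=p^lq^mr^n$, for all $l,m,n\geq1$ (Theorem \ref{three}). There are about $x^3/(6\log^3x)$ triples of primes up to $x$, and this covers all but $O(x^{5/2})$ of them.
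\item The conjecture holds for $N$ if some odd prime dividing $N$, to any power, is self-conjugate modulo $N$ (Theorem \ref{selfconj}). It also holds if $P$ is the set of prime divisors of $N$ and its largest element $r$ satisfies $r>(B/r)^{k-1}$ (Theorem \ref{large}).
\end{enumerate}
We do not prove Conjecture \ref{mainconj} in full.

The proof of (1) takes up a suggestion from \cite[Section 8]{Mal}, which is to apply Schmidt's field descent bound \cite{Sch99,Sch02} to a character of order $d<N$. There are two difficulties. The coefficients of the character sum can be as large as $N/d$, and its squared modulus can have prime factors outside $P$. For the first, we take $d$ maximal among the orders with a nonzero character sum. The sum is then divisible by $N/d$, and dividing by this number removes the loss, however small $d$ is. For the second, we prove a variant of Schmidt's bound that applies to a divisor of the squared modulus and ignores the other primes.

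Section \ref{background} collects the facts we need on cyclotomic fields, and Section \ref{structural} those on formal duality and mask polynomials. The variant of the field descent bound is proved in Section \ref{descent}. Statements (1), (2) and (3) are proved in Sections \ref{anynumber}, \ref{threeprimes} and \ref{special}, respectively. In the appendix we count the triples covered by (2).

\section{Number theoretic background}\label{background}

\subsection{Notation}
We write $\ZZ_N=\ZZ/N\ZZ$ and $\ze_N=e^{2\pi i/N}$. The set of prime divisors of $n$ is $\DD(n)$, and $\vphi$ is Euler's function. The valuation at a prime $p$ or a prime ideal $\mf p$ is $v_p$ or $v_{\mf p}$, normalized to have value group $\ZZ$. Divisibility of algebraic integers is understood in the ring of all algebraic integers.

We will use the following elementary fact. If $\ell$ is prime, $g>1$ and $g\equiv1\bmod\ell$, with $g\equiv1\bmod4$ when $\ell=2$, then
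\begin{equation}\label{LTE}
v_\ell(g^j-1)=v_\ell(g-1)+v_\ell(j)\qquad(j\geq1).
\end{equation}

\subsection{Cyclotomic fields}
The ring of integers of $\QQ(\ze_M)$ is $\ZZ[\ze_M]$, and the automorphisms of this field are the maps $\sigma_u:\ze_M\mapsto\ze_M^u$ with $\gcd(u,M)=1$. The next statement is standard; see for instance \cite[Section 1.4]{Sch02}.

\begin{thm}\label{splitting}
Let $M=p^aM'$ with $p$ prime and $p\nmid M'$. Then
\[p\ZZ[\ze_M]=(\mf P_1\cdots\mf P_g)^{\vphi(p^a)}\]
with distinct prime ideals $\mf P_i$. The automorphism $\sigma_u$ fixes $\mf P_i$ if and only if $u$ is congruent to a power of $p$ modulo $M'$.
\end{thm}

The prime $p$ is \emph{self-conjugate} modulo $M$ if some power of $p$ is congruent to $-1$ modulo $M'$. Equivalently, complex conjugation fixes every $\mf P_i$.

The integer $F$ below is the value of the field descent modulus $F(m,m)$ of \cite[Definition 2.6]{LS} when $\DD(m)=P$ and all exponents in $m$ are large.

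\begin{defn}\label{Fdef}
Let $P$ be a finite set of at least two primes. For $p\in P$, let $m_p$ be the product of the elements of $P\setminus\{p\}$, with the factor $2$ replaced by $4$ if it occurs. Let $e_p$ be the multiplicative order of $p$ modulo $m_p$. We set
\[f_\ell=\max_{p\in P\setminus\{\ell\}}v_\ell(p^{e_p}-1),\qquad F=F(P)=\prod_{\ell\in P}\ell^{f_\ell},\qquad B=B(P)=\frac{F^2}{\vphi(F)}.\]
\end{defn}

Note that $\DD(F)=P$. For $P=\{2,3,5\}$, the numbers $p^{e_p}-1$ are $15$, $80$ and $24$, so $F=240$ and $B=900$.

\begin{lemma}\label{nosplit}
Let $M$ be a multiple of $F$ with $\DD(M)=P$.
\begin{enumerate}
\item The numbers $\ze_M^j$, $0\leq j<M/F$, form a basis of $\ZZ[\ze_M]$ over $\ZZ[\ze_F]$.
\item If $\mf p$ is a prime ideal of $\ZZ[\ze_F]$ above some $p\in P$, then exactly one prime ideal of $\ZZ[\ze_M]$ lies above $\mf p$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\DD(M)=\DD(F)$, the extension has degree $\vphi(M)/\vphi(F)=M/F$. Hence $X^{M/F}-\ze_F$ is the minimal polynomial of $\ze_M$ over $\QQ(\ze_F)$, which gives (1).

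The Galois group of the extension consists of the $\sigma_u$ with $u\equiv1\bmod F$, and it is transitive on the primes above $\mf p$. By Theorem \ref{splitting}, it suffices for (2) to show that each such $u$ is a power of $p$ modulo $M'$, the $p$-free part of $M$. Put
\[g=p^{e_p},\qquad F'=\prod_{\ell\in P\setminus\{p\}}\ell^{v_\ell(g-1)}.\]
Then $F'$ divides both $F$ and $M'$. By \eqref{LTE}, the order of $g$ modulo $M'$ is $M'/F'$. The powers of $g$ therefore exhaust the $M'/F'$ residues modulo $M'$ that are congruent to $1$ modulo $F'$, and $u$ is one of these.
\end{proof}

\section{Formal duality and mask polynomials}\label{structural}

Let $G$ be a finite Abelian group and $\wh G$ its character group. For a subset $U$ of either group, $\nu_U(z)$ is the number of ordered pairs of elements of $U$ with difference $z$. For $\chi\in\wh G$ and $S\subseteq G$ we put $\chi(S)=\sum_{x\in S}\chi(x)$.

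\begin{defn}\label{dualdef}
Nonempty sets $S\subseteq G$ and $T\subseteq\wh G$ are \emph{formally dual} if
\begin{equation}\label{dual}
\abs{\chi(S)}^2=\frac{\abs{S}^2}{\abs{T}}\,\nu_T(\chi)\qquad\text{for all }\chi\in\wh G.
\end{equation}
The pair is \emph{primitive} if neither set lies in a coset of a proper subgroup.
\end{defn}

By Fourier inversion, such a pair satisfies $\abs{S}\abs{T}=\abs{G}$, and \eqref{dual} also holds with the roles of $S$ and $T$ exchanged \cite[Theorem 2.8 and Remark 2.10]{CKRS}. Given a formally dual pair and a prime $p$, we write
\[a_p=v_p(\abs{S}),\quad b_p=v_p(\abs{T}),\quad c_p=\max(2a_p-b_p,0),\quad c'_p=\max(2b_p-a_p,0).\]
Exchanging $S$ and $T$ exchanges $c_p$ and $c'_p$.

\begin{lemma}\label{basic}
Let $S$, $T$ be a primitive formally dual pair.
\begin{enumerate}
\item Each $\abs{\chi(S)}^2$ is a rational integer divisible by $p^{c_p}$.
\item $c_p+c'_p\geq v_p(\abs{G})$.
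\item If $p$ divides $\abs{G}$, then either $\max(c_p,c'_p)\geq2$, or $a_p=b_p=c_p=c'_p=1$.
\item $\nu_T(\chi)<\abs{T}$ for every nontrivial $\chi$, and $\nu_S(x)<\abs{S}$ for every $x\neq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The left side of \eqref{dual} is an algebraic integer, and the right side is a rational number of valuation at least $2a_p-b_p$. This gives (1). Part (2) follows from $a_p+b_p=v_p(\abs{G})$. For (3) we may assume $a_p\geq b_p$. Then $c_p=a_p+(a_p-b_p)\geq1$, with equality only if $a_p=b_p=1$. Finally, if $\nu_T(\chi)=\abs{T}$, then $\abs{\chi(S)}=\abs{S}$, so $S$ lies in a coset of $\ker\chi$. Together with the symmetric statement, this gives (4).
\end{proof}

We fix a decomposition
\[G=\ZZ_N\times H,\qquad N=\exp G,\qquad h=\abs{H}.\]
Characters are written as pairs $(y,\psi)\in\ZZ_N\times\wh H$, acting by $(x,z)\mapsto\ze_N^{xy}\psi(z)$. All their values are $N$th roots of unity. The value of $(y,\psi)$ on $S$ is $S_\psi(\ze_N^y)$, where
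\[S_\psi(X)=\sum_{(x,z)\in S}\psi(z)X^x,\]
with exponents taken in $\{0,\dots,N-1\}$.

When $G$ is cyclic, both sets are subsets of $\ZZ_N$. We then write $S(X)$ and $T(X)$ for their mask polynomials, and \eqref{dual} reads
\begin{equation}\label{cyclic}
\abs{S(\ze_N^y)}^2=\frac{\abs{S}^2}{\abs{T}}\,\nu_T(y).
\end{equation}
Applying the $\sigma_u$ shows that both sides depend only on the order of $y$, as was observed in \cite{Schueler}.

The argument of \cite[Lemma 7.1]{Mal} still applies to any two of the prime divisors of $N$.

\begin{lemma}\label{pair}
Let $S$, $T$ be a primitive formally dual pair, and let $I\subseteq\DD(N)$ have at most two elements. Then $T-T$ contains some $(y,\psi)$ such that no prime in $I$ divides $y$.
\end{lemma}

\begin{proof}
By primitivity, the first coordinates of the elements of $T$ are not all congruent modulo any prime divisor of $N$. This settles the case $\abs{I}\leq1$. If $I=\{p,q\}$, take first coordinates $y_1\not\equiv y_2\bmod p$. We are done unless $y_1\equiv y_2\bmod q$. In that case some first coordinate $y_3$ differs from both modulo $q$, and it differs from at least one of them modulo $p$.
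\end{proof}

The next lemma replaces the missing generator in $T-T$. Like the arguments of Coven and Meyerowitz \cite{CM}, it turns cyclotomic factors of a polynomial into divisibility of its values.

\begin{lemma}\label{maximal}
Let $Q(X)$ be a polynomial with algebraic integer coefficients, and let $d\mid N$. Suppose that $Q$ vanishes at every $N$th root of unity whose order is a proper multiple of $d$. Then $N/d$ divides $Q(\ze)$ for every root of unity $\ze$ of order $d$.
\end{lemma}

\begin{proof}
Fix a prime $\ell$, and put $n=v_\ell(N)$ and $j=v_\ell(d)$. Write $\ze=\eta\xi$, where $\xi$ has order $\ell^j$ and $\eta$ has order $d/\ell^j$. By hypothesis, $Q(\eta X)$ vanishes at all roots of unity of order $\ell^i$ with $j<i\leq n$. These are the roots, all simple, of the monic polynomial
\[\frac{X^{\ell^n}-1}{X^{\ell^j}-1}=\sum_{i=0}^{\ell^{n-j}-1}X^{i\ell^j}.\]
So this polynomial divides $Q(\eta X)$, and the quotient has algebraic integer coefficients. Putting $X=\xi$ shows that $\ell^{n-j}$ divides $Q(\ze)$. Since $\ell$ was arbitrary, the lemma follows.
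\end{proof}

\section{A field descent bound for divisors}\label{descent}

Schmidt's bound \cite{Sch99,Sch02} estimates $\abs{\beta}^2$ for a cyclotomic integer $\beta$ with bounded coefficients, in terms of a modulus that depends on all the prime factors of $\abs{\beta}^2$. It is proved by showing that $\beta$, up to a root of unity, lies in a small cyclotomic field. In our situation $\beta$ need not descend in this way. We work instead with one of its coordinates over $\ZZ[\ze_F]$, which inherits almost all of the divisibility of $\beta$ at the primes in $P$. The final averaging step is as in Schmidt's proof.

\begin{thm}\label{Fbound}
Let $P$ and $B$ be as in Definition \ref{Fdef}, and let $\DD(N)\subseteq P$. Suppose that
\[\beta=\sum_{i=0}^{N-1}w_i\ze_N^i,\qquad w_i\in\QQ,\quad 0\leq w_i\leq C,\]
is a nonzero algebraic integer. If a positive integer $n$ with $\DD(n)\subseteq P$ divides $\beta\ol\beta$, then
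\[n\leq\frac{C^2B}{4}\prod_{p\in\DD(n)}p^{1/(p-1)}.\]
\end{thm}

\begin{proof}
Put $M=NF$. After inserting zero coefficients and renumbering, we have $\beta=\sum_{i=0}^{M-1}w_i\ze_M^i$ with $0\leq w_i\leq C$. Thus
\[\beta=\sum_{j=0}^{M/F-1}\beta_j\ze_M^j,\qquad \beta_j=\sum_{i=0}^{F-1}w_{j+iM/F}\,\ze_F^i\in\QQ(\ze_F).\]
By Lemma \ref{nosplit}(1), the $\beta_j$ are the coordinates of $\beta$ in a relative integral basis, so they lie in $\ZZ[\ze_F]$. Let $\gamma$ be one of them that is nonzero. We compare two estimates for the norm of $\gamma\ol\gamma$ from $\QQ(\ze_F)$ to $\QQ$, namely
\[\mathcal N=\prod_{u\in\ZZ_F^{\star}}\abs{\sigma_u(\gamma)}^2.\]

Let $\mf p$ be a prime ideal of $\ZZ[\ze_F]$ above some $p\in\DD(n)$. By Lemma \ref{nosplit}(2), $\mf p\ZZ[\ze_M]=\mf P^e$ for a single prime ideal $\mf P$. With $m=\lfloor v_{\mf P}(\beta)/e\rfloor$ we have
\[\beta\in\mf P^{em}=\mf p^m\ZZ[\ze_M]=\bigoplus_{j=0}^{M/F-1}\mf p^m\ze_M^j.\]
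Therefore $v_{\mf p}(\gamma)\geq m>v_{\mf P}(\beta)/e-1$. The same holds for the complex conjugate ideals $\ol{\mf p}$ and $\ol{\mf P}$. Adding the two inequalities gives
\[v_{\mf p}(\gamma\ol\gamma)>\frac{v_{\mf P}(\beta\ol\beta)}{e}-2\geq v_{\mf p}(n)-2,\]
so $v_{\mf p}(\gamma\ol\gamma)\geq v_{\mf p}(n)-1$. By Theorem \ref{splitting}, the product of the distinct primes of $\ZZ[\ze_F]$ above $p$ has norm $p^{\vphi(F)/\vphi(p^{f_p})}\leq p^{\vphi(F)/(p-1)}$. Consequently,
\begin{equation}\label{lower}
\mathcal N^{1/\vphi(F)}\geq n\prod_{p\in\DD(n)}p^{-1/(p-1)}.
\end{equation}

Since $F>1$, the $F$th roots of unity have sum zero. Subtracting $C/2$ from each coefficient of $\gamma$, we obtain a real polynomial $W(X)$ of degree less than $F$, with coefficients in $[-C/2,C/2]$, such that $\sigma_u(\gamma)=W(\ze_F^u)$ for all $u\in\ZZ_F^\star$. The inequality of arithmetic and geometric means and Parseval's identity give
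\begin{equation}\label{upper}
\mathcal N^{1/\vphi(F)}\leq\frac1{\vphi(F)}\sum_{u=0}^{F-1}\abs{W(\ze_F^u)}^2\leq\frac{C^2F^2}{4\vphi(F)}.
\end{equation}
The theorem follows from \eqref{lower} and \eqref{upper}.
\end{proof}

\section{Any number of prime factors}\label{anynumber}

We keep the notation of Section \ref{structural}, and assume that $\DD(\abs{G})=\DD(N)$ is contained in $P$.

\begin{prop}\label{key}
Let $S$, $T$ be a primitive formally dual pair, and let $I\subseteq\DD(N)$. Suppose that $T-T$ contains some $(y,\psi)$ such that no prime in $I$ divides $y$. Then
\[\prod_{p\in I}p^{c_p}\leq\frac{h^2B}{4}\prod_{p\in I}p^{1/(p-1)}.\]
\end{prop}

\begin{proof}
By \eqref{dual}, $S_\psi(\ze_N^y)\neq0$. Let $d_0$ be the order of $\ze_N^y$. No prime in $I$ divides $N/d_0=\gcd(y,N)$. Among the $N$th roots of unity $\ze$ with $S_\psi(\ze)\neq0$ whose order is a multiple of $d_0$, choose one of largest order, say $d$. By Lemma \ref{maximal},
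\[\beta=\frac dN\,S_\psi(\ze)\]
is a nonzero algebraic integer.

We have $S_\psi(\ze)=\chi(S)$ for the character $\chi(x,z)=\ze^x\psi(z)$. This character takes at least $d$ values, so it takes each of them at most $\abs{G}/d=hN/d$ times. Hence $\beta=\sum_{i=0}^{N-1}w_i\ze_N^i$ with rational coefficients $0\leq w_i\leq h$.

By Lemma \ref{basic}(1), the integer $n=\prod_{p\in I}p^{c_p}$ divides $\abs{\chi(S)}^2=(N/d)^2\beta\ol\beta$. Since $N/d$ divides $N/d_0$, it is prime to $n$. So $n$ divides $\beta\ol\beta$, and Theorem \ref{Fbound} applies with $C=h$.
\end{proof}

This brings us to the main result.

\begin{thm}\label{main}
Let $P$ be a set of $k\geq2$ primes, and let $B=B(P)$. Let $G$ be a finite Abelian group with $\DD(\abs{G})\subseteq P$, and put $h=\abs{G}/\exp G$. If $G$ has a primitive formally dual pair, then for all distinct $p,q\in P$,
\begin{equation}\label{twosylow}
p^{v_p(\abs{G})}q^{v_q(\abs{G})}\leq(h^2B)^2,
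\end{equation}
and consequently
\[\abs{G}\leq(h^2B)^k.\]
In particular, only finitely many groups $\ZZ_N$ with $\DD(N)\subseteq P$ have a primitive formally dual pair, and all of them satisfy $N\leq B^k$.
\end{thm}

\begin{proof}
By Lemma \ref{pair}, Proposition \ref{key} applies to $I=\{p,q\}\cap\DD(N)$. Every prime $\ell$ satisfies $\ell^{1/(\ell-1)}\leq2$, and $c_\ell=0$ if $\ell\nmid N$. This gives the first of the inequalities
\begin{equation}\label{pairbound}
p^{c_p}q^{c_q}\leq h^2B,\qquad p^{c'_p}q^{c'_q}\leq h^2B,
\end{equation}
and the second follows by exchanging $S$ and $T$. Multiplying them and using Lemma \ref{basic}(2), we obtain \eqref{twosylow}.

Now multiply \eqref{twosylow} over all $\binom k2$ pairs of primes in $P$. Each prime occurs in $k-1$ pairs, so $\abs{G}^{k-1}\leq(h^2B)^{k(k-1)}$.
\end{proof}

\begin{rem}
A power of $h$ is needed in the bound. For $p$ odd, the groups $\ZZ_{p^j}\times\ZZ_{p^j}$ have primitive formally dual pairs \cite{CKRS,Xia}, and for them $\abs{G}=h^2$.
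\end{rem}

\section{Products of three prime powers}\label{threeprimes}

From now on $G=\ZZ_N$, so that $h=1$. For three primes with $F$ as small as possible, a count of differences removes the finitely many orders left by Theorem \ref{main}.

\begin{thm}\label{three}
Let $5\leq p<q<r$ be primes with $F(\{p,q,r\})=pqr$. Then no group $\ZZ_N$ with $\DD(N)=\{p,q,r\}$ has a primitive formally dual pair.
\end{thm}

\begin{proof}
Suppose that $S$, $T$ is such a pair, and put $P=\{p,q,r\}$. We cannot have $(p,q)=(5,7)$, for then $4\mid e_7$ and $25\mid7^4-1$ would give $25\mid F$. So $q\geq11$ and $r\geq13$. The function
\[\theta(\ell)=\frac{\ell}{\ell-1}\,\ell^{1/(\ell-1)}\]
is decreasing, and $\theta(5)\theta(11)\theta(13)<1.87\cdot1.40\cdot1.35<4$. Hence, whenever Proposition \ref{key} applies to a set $I\subseteq P$, it gives
\begin{equation}\label{tame}
\prod_{\ell\in I}\ell^{c_\ell}\leq\frac{pqr}{4}\,\theta(p)\theta(q)\theta(r)<pqr.
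\end{equation}
By Lemma \ref{pair}, this holds for every $I$ with two elements, and for those $I$ it also holds with $c'_\ell$ in place of $c_\ell$.

We first determine the exponents of $q$ and $r$. Suppose that $c_r\geq2$. Then \eqref{tame} gives $p^{c_p}r<pq$ and $q^{c_q}r<pq$, so $r<pq$ and $c_p=c_q=0$. By Lemma \ref{basic}(3), both $c'_p$ and $c'_q$ are at least $2$. The inequality for $I=\{p,q\}$ now gives $p^2q^2<pqr$, which contradicts $r<pq$. Thus $c_r\leq1$, and by symmetry $c'_r\leq1$. By Lemma \ref{basic}(3), $a_r=b_r=c_r=c'_r=1$.

Taking $I=\{q,r\}$, we now see that $q^{c_q}$ and $q^{c'_q}$ are less than $pq<q^2$. Therefore $a_q=b_q=1$ as well. After exchanging $S$ and $T$ if necessary, we have
\[N=p^lq^2r^2,\qquad\abs{S}=p^{a_p}qr,\qquad\abs{T}=p^{b_p}qr,\qquad a_p\geq b_p.\]
In particular, $c_p\geq1$ and $\abs{T}^2\leq N$. Inequality \eqref{tame} is false for $I=P$, so $T-T$ contains no generator of $\ZZ_N$.

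By Lemma \ref{pair}, $T-T$ contains elements prime to $pq$. Let $y$ be one of largest order. Its order is $d=p^lq^2r^j$ with $j\in\{0,1\}$. By \eqref{cyclic}, $S(X)$ vanishes at all $N$th roots of unity whose order is a proper multiple of $d$, so Lemma \ref{maximal} shows that $r^{2-j}$ divides $S(\ze_N^y)$. Since $v_r(\abs{S}^2/\abs{T})=1$, the positive integer $\nu_T(y)$ is divisible by $r^{3-2j}$. The number of ordered pairs in $T$ whose difference has order $d$ is therefore
\[\vphi(d)\nu_T(y)\geq\vphi(p^lq^2)\,\vphi(r^j)\,r^{3-2j}\geq\vphi(p^lq^2)\,r(r-1)=\vphi(N).\]

The same argument with $q$ and $r$ interchanged yields at least $\vphi(N)$ ordered pairs whose difference has order $p^lq^{j'}r^2$, for some $j'\in\{0,1\}$. This order is different from $d$, so
\[2\vphi(N)\leq\abs{T}^2\leq N.\]
But $\vphi(N)/N\geq\frac45\cdot\frac{10}{11}\cdot\frac{12}{13}>\frac12$, a contradiction.
\end{proof}

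\section{Self-conjugate primes and large primes}\label{special}

We now give two conditions that leave no exceptions and place no restriction on the number of primes. The first lemma is the classical combination of Turyn's self-conjugacy argument \cite{Turyn} with Ma's lemma \cite{Ma}. It has been applied to formal duality before, see \cite[Theorem 8.3]{Mal} and \cite[Theorem 5.1]{LPS}. We include a proof of the form we need.

\begin{lemma}\label{periodic}
Let $N=p^nN'$ with $n\geq1$ and $p\nmid N'$, where $p$ is self-conjugate modulo $N$. Let $U\subseteq\ZZ_N$, and suppose that $p^2$ divides $\abs{U(\ze)}^2$ for every $N$th root of unity $\ze$ of order divisible by $p^n$. Then $U+N/p=U$.
\end{lemma}

\begin{proof}
The primes of $\ZZ[\ze_N]$ above $p$ are fixed by conjugation, so $p$ divides $U(\ze)$ for all such $\ze$. For $\eta^{N'}=1$, let $u_j(\eta)$ be the sum of $\eta^x$ over the $x\in U$ with $x\equiv j\bmod p^n$. With $\xi=\ze_{p^n}$ we have
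\[U(\eta\xi)=\sum_{j=0}^{p^n-1}u_j(\eta)\xi^j=\sum_{j=0}^{\vphi(p^n)-1}\bigl(u_j(\eta)-u_{j^*}(\eta)\bigr)\xi^j,\]
where $j^*\equiv j\bmod p^{n-1}$ and $\vphi(p^n)\leq j^*<p^n$. The powers of $\xi$ on the right form a basis of $\ZZ[\ze_N]$ over $\ZZ[\ze_{N'}]$. Hence $u_j(\eta)\equiv u_{j'}(\eta)\bmod p$ whenever $j\equiv j'\bmod p^{n-1}$.

By Fourier inversion, $N'\mathbf 1_U(x)=\sum_\eta u_x(\eta)\eta^{-x}$. It follows that $\mathbf 1_U(x)\equiv\mathbf 1_U(x+N/p)\bmod p$ for all $x$. Both values lie in $\{0,1\}$, so they are equal.
\end{proof}

This lemma does not apply directly when $a_p=b_p=1$. To handle that case we differentiate a polynomial congruence, a technique taken from \cite[Section 3]{Mal}.

\begin{lemma}\label{derivative}
Let $S$, $T$ be a primitive formally dual pair in $\ZZ_N$, and let $p$ be an odd prime with $a_p=b_p=1$. Let $y\in p^2\ZZ_N$ have order $d$, and suppose that $p$ is self-conjugate modulo $d$. Then
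\[\nu_T(y)\equiv\nu_T(y+N/p)\bmod p^2.\]
\end{lemma}

\begin{proof}
Put $\eta=\ze_N^y$ and $R=\ZZ[\eta]$. Since $v_p(N)=2$, we have $p\nmid d$, so $p$ is unramified in $R$. Let $*$ be the involution of $R[X,X^{-1}]$ that conjugates the coefficients and inverts $X$, and put $A(X)=S(\eta X)$.

At a root of unity of order $p^j$, where $0\leq j\leq2$, the value of $AA^*$ is an integer $n_j$ that depends only on $j$. It is divisible by $p$, by Lemma \ref{basic}(1). Comparing values at all $p^2$th roots of unity, we find
\begin{equation}\label{congruence}
AA^*\equiv n_2+\lambda\sum_{i=0}^{p-1}X^{pi}+\mu\sum_{i=0}^{p^2-1}X^i\bmod(X^{p^2}-1),
\end{equation}
where $\lambda=(n_1-n_2)/p$ and $\mu=(n_0-n_1)/p^2$. The coefficients of $X$ and $X^p$ show that $\mu$ and $\lambda+\mu$ lie in $R\cap\QQ=\ZZ$. So \eqref{congruence} is a congruence in $R[X,X^{-1}]$.

Let $\mf p$ be a prime ideal of $R$ above $p$. Modulo $\mf p$, both the right side of \eqref{congruence} and $X^{p^2}-1$ are divisible by $(X-1)^{p^2-p}$, hence so is $AA^*$. Since $\ol{\mf p}=\mf p$, the involution acts on $(R/\mf p)[X,X^{-1}]$, and it preserves the order of vanishing at $X=1$. So $A$ vanishes there to order at least $(p^2-p)/2\geq p$. In other words, $A$ is divisible by $X^p-1$ modulo $\mf p$. This holds for every $\mf p$ above $p$, and their intersection is $pR$. Therefore
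\[A=(X^p-1)A_1+pA_2\]
with $A_1,A_2\in R[X]$, and $A^*$ has the same form in $R[X,X^{-1}]$.

It follows that the values of $A$, $A^*$ and their derivatives at $\ze_p$ are all divisible by $p$. Thus $p^2$ divides $(AA^*)'(\ze_p)$. It also divides the derivative at $\ze_p$ of any multiple of $X^{p^2}-1$. Applying $X\frac{d}{dX}$ to \eqref{congruence} and putting $X=\ze_p$, we obtain
\[0\equiv\lambda p^2\,\frac{p-1}2+\frac{\mu p^2}{\ze_p-1}\bmod p^2.\]
As $p$ is odd, $\ze_p-1$ divides $\mu$, so $p\mid\mu$ and $p^3\mid n_0-n_1$. Finally, \eqref{cyclic} gives
\[n_0-n_1=\frac{\abs{S}^2}{\abs{T}}\bigl(\nu_T(y)-\nu_T(y+N/p)\bigr),\]
and $v_p(\abs{S}^2/\abs{T})=1$.
\end{proof}

\begin{thm}\label{selfconj}
If an odd prime divisor $p$ of $N$ is self-conjugate modulo $N$, then $\ZZ_N$ has no primitive formally dual pair.
\end{thm}

\begin{proof}
Suppose that $S$, $T$ is such a pair. By Lemma \ref{basic}(4), neither set is invariant under translation by $N/p$. Lemma \ref{periodic} and Lemma \ref{basic}(1) then give $c_p,c'_p\leq1$. Hence $a_p=b_p=1$, and $N=p^2N'$ with $p\nmid N'$.

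Let $\ze$ be an $N$th root of unity of order divisible by $p^2$. Then
\[\abs{T(\ze)}^2=\sum_{y\in p^2\ZZ_N}\ze^y\sum_{z\in N'\ZZ_N}\nu_T(y+z)\ze^z.\]
For fixed $y$, the number $\nu_T(y+z)$ depends only on the order of $z$. The sum of $\ze^z$ over the $z$ of order $1$, $p$ or $p^2$ is $1$, $-1$ or $0$, respectively. So the inner sum equals $\nu_T(y)-\nu_T(y+N/p)$, which is divisible by $p^2$ by Lemma \ref{derivative}. Lemma \ref{periodic} now gives $T+N/p=T$, a contradiction.
\end{proof}

For $y=0$, the self-conjugacy hypothesis in Lemma \ref{derivative} is automatic. Combining this case with Section \ref{anynumber} gives our last criterion.

\begin{thm}\label{large}
Let $P$ be a set of $k\geq2$ primes with largest element $r$, and let $B=B(P)$. If $r>(B/r)^{k-1}$, then no group $\ZZ_N$ with $\DD(N)=P$ has a primitive formally dual pair.
\end{thm}

\begin{proof}
Suppose that $S$, $T$ is such a pair. Since $B\geq r$, the hypothesis implies $r^2>B$. By \eqref{pairbound} and Lemma \ref{basic}(3), we get $a_r=b_r=c_r=c'_r=1$. For every other $p\in P$, \eqref{twosylow} then gives $p^{v_p(N)}\leq(B/r)^2$. Therefore
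\[N\leq r^2(B/r)^{2(k-1)}<r^4.\]

On the other hand, $r$ is odd, and Lemma \ref{derivative} with $y=0$ shows that $r^2$ divides $\abs{T}-\nu_T(N/r)$. This number is positive by Lemma \ref{basic}(4), so $\abs{T}\geq r^2$. By symmetry $\abs{S}\geq r^2$, and hence $N\geq r^4$, a contradiction.
\end{proof}

\appendix
\section{Counting the triples of primes}

We show that the hypothesis of Theorem \ref{three} holds for almost all triples. Call an ordered pair $(\ell,p)$ of distinct odd primes \emph{exceptional} if $\ell\mid p-1$ or $\ell^2\mid p^{\ell-1}-1$.

\begin{prop}\label{criterion}
If $P$ is a finite set of at least two odd primes containing no exceptional pair, then $F(P)=\prod_{\ell\in P}\ell$.
\end{prop}

\begin{proof}
Let $E$ be the least common multiple of the numbers $p-1$ with $p\in P$. Every $e_p$ divides $E$, and no $\ell\in P$ divides $E$. For distinct $\ell,p\in P$, \eqref{LTE} gives
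\[1\leq v_\ell(p^{e_p}-1)\leq v_\ell(p^E-1)=v_\ell(p^{\ell-1}-1)=1.\qedhere\]
\end{proof}

For example, $\{5,13,17\}$ contains no exceptional pair. So Conjecture \ref{mainconj} holds for $N=5^l13^m17^n$, for all $l,m,n\geq1$.

\begin{prop}
The number of triples of primes $p<q<r\leq x$ to which Theorem \ref{three} does not apply is $O(x^{5/2})$.
\end{prop}

\begin{proof}
There are $O(x^2)$ triples with $p\leq3$. By Proposition \ref{criterion}, it is enough to show that there are $O(x^{3/2})$ exceptional pairs of primes up to $x$. Those with $\ell\mid p-1$ number at most $x\log_2x$.

For the others we multiply solutions together, a standard device for Fermat quotients (see \cite{Lenstra}). Fix $\ell\leq x$, and let $K$ be the number of primes $p\leq x$ with $p^{\ell-1}\equiv1\bmod\ell^2$. Their products two at a time are $K(K+1)/2$ distinct positive integers up to $x^2$. All of these satisfy $z^{\ell-1}\equiv1\bmod\ell^2$, so they lie in $\ell-1$ residue classes modulo $\ell^2$. Hence
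\[\frac{K^2}{2}\leq\ell\Bigl(\frac{x^2}{\ell^2}+1\Bigr)\leq\frac{2x^2}{\ell},\]
that is, $K\leq2x/\sqrt\ell$. Summing over $\ell\leq x$ gives at most $4x^{3/2}$ pairs.
\end{proof}

\end{document}
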